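\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\fae}{\mathfrak{ae}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}

\begin{document}

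\title[Optimal Lipschitz Extensions and Nagata Dimension]{Optimal Lipschitz Extensions From Spaces of Finite Nagata Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the metric spaces of Nagata dimension at most $d$ with constant $\gamma>1$, and the worst loss in the Lipschitz constant incurred when a map from such a space into a $p$-Banach space is extended to a larger metric space. For every $0<p<1$, we prove that this loss equals $\gamma\cdot(d+1)^{1/p-1}$ up to factors depending only on $p$. This removes the logarithm from a theorem of B\'ima and provides a matching lower estimate. For $p=1$, we show that the known upper estimate $\gamma\cdot\log(d+2)$ has the optimal exponent: the loss is at least $c_\epsilon(\gamma\log(d+2))^{1-\epsilon}$ whenever $\gamma\geq\gamma_\epsilon$. We also prove that uniform extendability from all subsets into $p$-Banach spaces, for any single $p<1$, characterizes finite Nagata dimension.
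\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be a subset of a metric space $(\cM,\rho)$, and let $f$ be a Lipschitz map from $\cN$ to a complete quasi-normed space. How much must the Lipschitz constant grow when $f$ is extended to $\cM$? Since the work of Johnson, Lindenstrauss and Schechtman \cite{JLS}, Lee and Naor \cite{LN}, and Lang and Schlichenmaier \cite{LS}, it has been known that the growth can be bounded in terms of a suitable dimension of $\cN$. This paper concerns the optimal form of such bounds for the Nagata dimension.

All vector spaces are real. For $0<p\leq1$, a \emph{$p$-Banach space} is a complete quasi-normed space in which $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. We use the terminology of \cite{Bima}.

\begin{defn}
The \emph{$p$-trace} $\ft_p(\cN,\cM)$ is the infimum of all $L$ such that each Lipschitz map $f$ from $\cN$ to a $p$-Banach space has an extension $f'$ to $\cM$ with $\Lip f'\leq L\cdot\Lip f$. The \emph{absolute $p$-extendability constant} is $\fae_p(\cN)=\sup_{\cM\supseteq\cN}\ft_p(\cN,\cM)$.
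\end{defn}

\begin{defn}
Let $d\in\mathbb N_0$ and $\gamma\geq1$. A metric space has \emph{Nagata dimension at most $d$ with constant $\gamma$}, or is a \emph{$(d,\gamma)$-space}, if for each $s>0$ it has a cover by sets of diameter at most $\gamma s$ such that no set of diameter at most $s$ meets more than $d+1$ of them. We call this a \emph{Nagata cover at scale $s$}. We put
\[
\fn_p(d,\gamma)=\sup\{\fae_p(\cN):\cN\text{ is a $(d,\gamma)$-space}\}.
\]
\end{defn}

\begin{notation}
We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$. A subscript lists the parameters on which $C$ may depend.
\end{notation}

Naor and Silberman \cite{NS} bounded $\fn_1(d,\gamma)$ by $\gamma$ times a cubic polynomial in $d$. The best upper estimate so far is the following one, whose case $p=1$ was found independently by Basso \cite{Basso}.

\begin{thm}[B\'ima \cite{Bima}]\label{thm:bima}
For $0<p\leq1$, we have $\fn_p(d,\gamma)\lesssim_p\gamma\cdot(d+1)^{1/p-1}\cdot\log(d+2)$.
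\end{thm}

Albiac and Ansorena \cite{AA} have since refined the constants in the underlying partition of unity and adapted the method to $p$-metric domains. The logarithm is present in their estimates as well. Our first result removes it for $p<1$ and shows that nothing more can be removed.

\begin{introthm}[cf.\ Theorems \ref{thm:upper} and \ref{thm:lowerp}]\label{thm:A}
For all $0<p<1$, $d\in\mathbb N_0$ and $\gamma>1$,
\[
\frac1{4\cdot12^{1/p}}\leq\frac{\fn_p(d,\gamma)}{\gamma\cdot(d+1)^{1/p-1}}\leq54\Big(\frac{15}{1-p}\Big)^{1/p}.
\]
\end{introthm}

In particular, for fixed $d\geq12$ and $\gamma>1$, the quantity $\log\fn_p(d,\gamma)$ is of order $1/p$ as $p\to0$. For these parameters, this answers the Nagata case of the first question in \cite[Section 5]{Bima}.

For Banach targets, the strongest earlier lower estimate in terms of $d$ that we know of comes from finite spaces.

\begin{thm}[Naor and Rabani \cite{NR}]
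For each $n\geq2$, some $n$-point metric space $\cN$ satisfies $\fae_1(\cN)\gtrsim\sqrt{\log n}$.
\end{thm}

An $n$-point space is an $(n-1,1)$-space, so $\fn_1(d,\gamma)\gtrsim\sqrt{\log(d+2)}$. We raise the exponent $1/2$ to any exponent below $1$.

\begin{introthm}[cf.\ Theorem \ref{thm:lower1}]\label{thm:B}
For each $0<\epsilon<1$ there is $\gamma_\epsilon$ such that, for all $d\in\mathbb N_0$ and $\gamma\geq\gamma_\epsilon$,
\[
\big(\gamma\log(d+2)\big)^{1-\epsilon}\lesssim_\epsilon\fn_1(d,\gamma)\lesssim\gamma\log(d+2).
\]
\end{introthm}

Thus no estimate of the form $\fn_1(d,\gamma)\leq C(\gamma)(\log(d+2))^\theta$ with $\theta<1$ holds, whatever the function $C$. We do not determine the exact order of $\fn_1(d,\gamma)$.

For $p<1$, the hypothesis of finite Nagata dimension is also necessary, once extendability is required of all subsets.

\begin{introthm}[cf.\ Theorem \ref{thm:converse}]\label{thm:C}
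Let $0<p<1$. A metric space $\cN$ has finite Nagata dimension if and only if $\sup\{\ft_p(S,\cN):\emptyset\neq S\subseteq\cN\}<\infty$.
\end{introthm}

A related description of the Nagata dimension, by extensions into spheres and for spaces already known to be finite-dimensional, is due to Brodskiy, Dydak, Higes and Mitra \cite{BDHM}. Theorem \ref{thm:C} should also be contrasted with an example of Aliaga and Medina \cite{AM}. Their space has infinite Nagata dimension but finite separation modulus, the parameter which governs Banach-valued extension in the method of \cite{LN}.

The paper is organized as follows. Section \ref{sec:upper} contains the upper estimate. In Section \ref{sec:free}, we restate the extension problem in terms of measures and prove Theorem \ref{thm:C}. The lower estimates for $p<1$ and $p=1$ occupy Sections \ref{sec:lowerp} and \ref{sec:lower1}. Section \ref{sec:open} lists two open problems, and the Appendix proves the Poincar\'e inequality used in Section \ref{sec:lower1}.

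\section{A Partition of Unity and the Upper Estimate}\label{sec:upper}

We follow the Whitney scheme of \cite{JLS,LS,Bima,Basso}, but normalize the bump functions differently. In \cite{JLS,Bima,Basso} they are raised to a large power, which is the source of the logarithm. We use instead the Shapley value of the maximum, computed by Littlechild and Owen \cite{LO}. The sensitivity of each weight is then inversely proportional to its rank.

\begin{notation}
Put $H_p(D)=(\sum_{k=1}^Dk^{-p})^{1/p}$. Then $H_1(D)\leq1+\log D$, and
\[
D^{1/p-1}\leq H_p(D)\leq(1-p)^{-1/p}D^{1/p-1},\qquad 0<p<1.
\]
The first inequality, which also holds for $p=1$, shows that a probability vector with at most $D$ non-zero entries has $\ell_p$-norm at most $H_p(D)$.
\end{notation}

\begin{lemma}\label{lem:shapley}
For a finitely supported $t:I\to[0,\infty)$ with decreasing rearrangement $t_1^*\geq t_2^*\geq\dots$, padded with zeros, set
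\[
u_i(t)=\sum_{k=1}^\infty\frac{(t_i-t^*_{k+1})_+}{k(k+1)},\qquad i\in I.
\]
Then $u_i(t)=0$ whenever $t_i=0$, and $\sum_iu_i(t)=\|t\|_\infty$. If $t$ and $t'$ each have at most $D$ non-zero entries, then
\[
\|u(t)-u(t')\|_p^p\leq4H_p(D)^p\,\|t-t'\|_\infty^p,\qquad 0<p\leq1.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The second follows from
\[
\sum_i(t_i-t_{k+1}^*)_+=\sum_{j\leq k}j(t_j^*-t_{j+1}^*)\qquad\text{and}\qquad\sum_{k\geq j}\frac1{k(k+1)}=\frac1j.
\]
Let $\delta=\|t-t'\|_\infty$. Enumerate the support of $t$ by decreasing values, let $\rk(i)$ be the position of $i$, and put $\rk(i)=\infty$ off the support. Define $\rk'$ likewise from $t'$. The $k$-th numerators of $u_i(t)$ and $u_i(t')$ differ by at most $2\delta$, and both vanish for $k<\min\{\rk(i),\rk'(i)\}$. Hence
\[
|u_i(t)-u_i(t')|^p\leq(2\delta)^p\big(\rk(i)^{-p}+\rk'(i)^{-p}\big),
\]
and it remains to sum over $i$.
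\end{proof}

\begin{thm}\label{thm:upper}
If $\cN$ is a $(d,\gamma)$-space and $0<p\leq1$, then
\[
\fae_p(\cN)\leq54\cdot15^{1/p}\cdot\gamma\cdot H_p(d+1).
\]
\end{thm}

\begin{proof}
Let $\cN\subseteq\cM$, and let $f$ be a $1$-Lipschitz map from $\cN$ to a $p$-Banach space. On the closure $\overline{\cN}$, define the extension $f'$ by continuity. Write $r(x)=\rho(x,\cN)$ and $H=H_p(3(d+1))\leq3^{1/p}H_p(d+1)$.

For $j\in\mathbb Z$, fix a Nagata cover $\mathcal C_j$ of $\cN$ at scale $2^{j+3}$ by non-empty sets. For each index $i=(j,C)$ with $C\in\mathcal C_j$, choose $z_i\in C$ and define the $1$-Lipschitz function
\[
t_i(x)=\big(\min\{r(x)-2^{j-1},\ 2^{j+2}-\rho(x,C)\}\big)_+.
\]
Let $r(x)>0$. If $t_i(x)>0$, then $2^{j-1}<r(x)\leq\rho(x,C)<2^{j+2}$. This leaves at most three values of $j$, and at most $d+1$ sets $C$ for each of them. It also gives
\begin{equation}\label{eq:near}
\rho(x,z_i)\leq2^{j+2}+\gamma2^{j+3}\leq24\gamma r(x).
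\end{equation}
Taking $j$ with $2^j\leq r(x)<2^{j+1}$ and $C$ with $\rho(x,C)<2^{j+1}$, we see that $m(x)=\|t(x)\|_\infty\geq r(x)/2$. We set
\[
\phi(x)=u(t(x))/m(x),\qquad f'(x)=\sum_i\phi_i(x)f(z_i).
\]
By Lemma \ref{lem:shapley}, $\phi(x)$ is a probability vector, and $\|\phi(x)\|_p\leq H$. For $a\in\overline{\cN}$, \eqref{eq:near} therefore yields
\begin{equation}\label{eq:boundary}
\|f'(x)-f'(a)\|\leq25\gamma H\rho(x,a).
\end{equation}

Now let $r(x)\geq r(y)>0$ and $\delta=\rho(x,y)$. If $\delta>r(x)$, pick $a\in\cN$ with $\rho(x,a)\leq\delta$. Two applications of \eqref{eq:boundary} give $\|f'(x)-f'(y)\|\leq50\cdot2^{1/p}\gamma H\delta$.

If $\delta\leq r(x)$, pick $a\in\cN$ with $\rho(x,a)\leq2r(x)$. By \eqref{eq:near}, $\rho(z_i,a)\leq27\gamma r(x)$ whenever $\phi_i(x)>0$ or $\phi_i(y)>0$. Moreover,
\[
\phi(x)-\phi(y)=\frac{u(t(x))-u(t(y))}{m(x)}+\frac{m(y)-m(x)}{m(x)}\,\phi(y),
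\]
so $\|\phi(x)-\phi(y)\|_p^p\leq5(2H\delta/r(x))^p$ by Lemma \ref{lem:shapley}. Consequently,
\[
\|f'(x)-f'(y)\|=\Big\|\sum_i(\phi_i(x)-\phi_i(y))(f(z_i)-f(a))\Big\|\leq54\cdot5^{1/p}\gamma H\delta.\qedhere
\]
\end{proof}

For spaces with doubling constant $\lambda$, the estimate stated in \cite{Bima} is $\lambda^{3/p-3}\log\lambda$. Known covers reduce this to a power of $\log\lambda$. Theorem \ref{thm:bima} would give the next corollary with one more factor $\log(k+2)$.

\begin{cor}\label{cor:doubling}
If $\cN$ has doubling constant at most $2^k$, where $k\geq1$, then $\fae_p(\cN)\lesssim_pk^{1/p}(\log(k+2))^{1/p-1}$ for $0<p<1$.
\end{cor}

\begin{proof}
Finite subsets of $\cN$ have doubling constant at most $4^k$. By Filtser \cite[Theorem 2]{Filtser}, there are $\gamma\lesssim k$ and $d+1\lesssim k\log(k+2)$ such that, for each $s>0$, each finite subset has a cover with the following properties. Its members have diameter at most $\gamma s$, each point lies in at most $d+1$ of them, and each ball of radius $s$ lies in one of them. Assigning each point to a member containing its $s$-ball, we obtain a partition which is a Nagata cover at scale $s$. By compactness of $\{0,1\}^{\cN\times\cN}$, such a partition exists for $\cN$ itself. Now apply Theorem \ref{thm:upper}.
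\end{proof}

\section{Lipschitz Free Spaces and a Converse Theorem}\label{sec:free}

For a finitely supported signed measure $\nu$ of total mass zero on $\cN$, let
\[
\|\nu\|_{\cF_p}=\inf\Big\{\Big(\sum_k|c_k|^p\rho(u_k,v_k)^p\Big)^{1/p}:\nu=\sum_kc_k(\delta_{u_k}-\delta_{v_k})\Big\}.
\]
This is a $p$-norm, the completion is the \emph{Lipschitz free $p$-space} $\cF_p(\cN)$, and $\|\delta_u-\delta_v\|_{\cF_p}=\rho(u,v)$; see \cite{AACD}. For $p=1$, the norm is the cost of optimal transport. It is immediate that $|\int\chi\,d\nu|\leq\Lip\chi\cdot\|\nu\|_{\cF_p}$ for real $\chi$. If distinct points of $\cN$ are at distance at least $r$, then also
\begin{equation}\label{eq:lp}
\|\nu\|_1\leq\frac2r\|\nu\|_{\cF_p},\qquad\|\nu\|_p\leq\frac{2^{1/p}}r\|\nu\|_{\cF_p},
\end{equation}
where $\|\cdot\|_1$ and $\|\cdot\|_p$ are the norms of $\ell_1(\cN)$ and $\ell_p(\cN)$.

Both lower estimates use an ambient space with two layers, in the manner of \cite{NR}.

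\begin{lemma}\label{lem:layers}
Let $(X,\rho)$ be a finite pseudometric space, $\emptyset\neq Y\subseteq X$ and $r>0$. Let $\cN$ be the set $Y$, with distance $\max\{\rho,r\}$ between distinct points. If $\fae_p(\cN)<L$, there are signed measures $\mu_x$, $x\in X$, of total mass one on $\cN$ such that, for $x,y\in X$ and $z\in Y$,
\[
\|\mu_x-\mu_y\|_{\cF_p}\leq L\rho(x,y),\qquad\|\mu_x-\delta_z\|_{\cF_p}<L\max\{\rho(x,z),r\}.
\]
\end{lemma}

\begin{proof}
Form the disjoint union of $Y$ and a copy of $X$. Use the distance $\rho$ within the copy of $X$, and $\max\{\rho,r\}$ for all other pairs of distinct points. This is a maximum of two pseudometrics. Identifying points at distance zero, we obtain a metric space $\cM\supseteq\cN$. Fix $z_0\in Y$, extend the map $z\mapsto\delta_z-\delta_{z_0}\in\cF_p(\cN)$ to $\cM$ with Lipschitz constant less than $L$, and add $\delta_{z_0}$.
\end{proof}

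The next lemma is where the assumption $p<1$ enters.

\begin{lemma}\label{lem:heavy}
Let $0<p<1$, $B>0$ and $\theta=(2B^p)^{-1/(1-p)}$, and let $a\in\ell_p(I)$ satisfy $\|a\|_p\leq B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $J\subseteq I$ and $\sum_{i\in J}|a_i|\geq1/2$, then $|a_i|\geq\theta$ for some $i\in J$.
\item At most $(4B)^{p/(1-p)}$ indices satisfy $|a_i|\geq\theta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, we would have $\sum_{i\in J}|a_i|<\theta^{1-p}B^p=1/2$. The number of indices in (ii) is at most $(2B/\theta)^p=2^p(2B)^{p/(1-p)}$.
\end{proof}

Subsets of a $(d,\gamma)$-space are $(d,\gamma)$-spaces, so Theorem \ref{thm:upper} gives one implication of Theorem \ref{thm:C}. Here is the other.

\begin{thm}\label{thm:converse}
Let $0<p<1$ and $L\geq1$. If $\ft_p(S,\cN)<L$ for all non-empty $S\subseteq\cN$, then $\cN$ is a $(d,\gamma)$-space for some $\gamma$ and some $d$ with
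\[
(d+1)^{1/p-1}\leq4\cdot3^{1/p}L.
\]
\end{thm}

\begin{proof}
Let $r>0$, and let $S$ be a maximal subset with mutual distances at least $r$. For $x\in\cN$, choose $z_x\in S$ with $\rho(x,z_x)<r$. Extend $z\mapsto\delta_z-\delta_{z_0}\in\cF_p(S)$ to an $L$-Lipschitz map on $\cN$, pass to $\ell_p(S)$ by \eqref{eq:lp}, and add $\delta_{z_0}$. The resulting map $a:\cN\to\ell_p(S)$ is $(2^{1/p}L/r)$-Lipschitz, and $\|a(x)\|_p\leq B:=3^{1/p}L$. For every bounded Lipschitz function $\chi$,
\[
\Big|\sum_{z\in S}a_z(x)\chi(z)-\chi(z_x)\Big|\leq Lr\cdot\Lip\chi.
\]
Take $\chi=(1-\rho(\cdot,z_x)/(2Lr))_+$. Lemma \ref{lem:heavy}(i) gives $z\in S$ with $|a_z(x)|\geq\theta$ and $\rho(x,z)\leq3Lr$. Assigning each $x$ to such a point $z$, we partition $\cN$ into sets of diameter at most $6Lr$.

Let $A$ have diameter at most $s=\theta r/(2^{1+1/p}L)$, and let $x_0\in A$. If the part assigned to $z$ meets $A$, then $|a_z(x_0)|\geq\theta/2$. By Lemma \ref{lem:heavy}(ii), there are at most $(4B)^{p/(1-p)}$ such parts. The ratio $6Lr/s$ does not depend on $r$, which finishes the proof.
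\end{proof}

\section{The Lower Estimate for Quasi-Banach Targets}\label{sec:lowerp}

Theorem \ref{thm:converse} already accounts for the factor $(d+1)^{1/p-1}$. To multiply it by $\gamma$, we replace each point of a $d$-dimensional grid by an expander of diameter $\gamma$ and join neighbouring expanders by matchings. Graphs of this form were used by Schwartz and Tur \cite{ST} for the $0$-extension problem. Expansion will make an extension almost constant on each expander. Large girth will then prevent the atoms of the measures $\mu_x$ from staying close together.

We use two known results. The first is Lebesgue's covering theorem: if a $d$-dimensional cube is covered by finitely many closed sets, none of which meets two opposite faces, then some point lies in $d+1$ of them.

The second is the theorem of Bourgain and Gamburd \cite[Theorem 1]{BG}: if a finite set generates a non-elementary subgroup of $SL_2(\mathbb Z)$, then its reductions modulo large primes $q$ define a family of expanders on $\Gamma_q=SL_2(\mathbb F_q)$. Fix free generators $g_1,g_2,\dots$ of a free subgroup of $SL_2(\mathbb Z)$ of infinite rank, and apply the theorem to $\{g_1,g_2\}$. Integrating the edge isoperimetric inequality over level sets, we obtain $P\geq1$ such that, for all large primes $q$ and all $F:\Gamma_q\to\ell_1$,
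\begin{equation}\label{eq:expander}
\frac1{|\Gamma_q|^2}\sum_{h,h'\in\Gamma_q}\|F(h)-F(h')\|_1\leq P\max_{h\in\Gamma_q,\ i\leq2}\|F(h)-F(hg_i)\|_1.
\end{equation}

\begin{thm}\label{thm:lowerp}
Let $0<p<1$, $d\in\mathbb N_0$, $\gamma>1$ and $L\geq1$. If $\fae_p(\cN)<L$ for every finite $(d,\gamma)$-space $\cN$, then
\[
L\geq\frac{\gamma\cdot(d+1)^{1/p-1}}{4\cdot12^{1/p}}.
\]
\end{thm}

\begin{proof}
Put $B=12^{1/p}L/\gamma$ and $R=20\gamma L$, and let $\theta$ be as in Lemma \ref{lem:heavy}. Choose successively $\ell>0$, $\alpha\in(0,1]$ and $n\in\mathbb N$ with
\[
(4P+4)L\ell\leq\min\{\theta,1\}/2,\qquad(d+1)^\alpha\leq\gamma,\qquad\ell n^\alpha>2R.
\]
The prime $q$ is chosen last, and is large in terms of all other parameters.

\emph{Step 1: the space.} Let $Q=\{0,\dots,n\}^d$, with $\rho_Q(b,b')=\ell\|b-b'\|_\infty^\alpha$. This is a $(d,\gamma)$-space. Indeed, let $t>0$ and $i\in\{0,\dots,d\}$. The points $b$ with $\lfloor b_k/t\rfloor\not\equiv i\pmod{d+1}$ for all $k$ split into cubes of $\ell_\infty$-diameter at most $dt$, and points of different cubes are more than $t$ apart. These $d+1$ families cover $Q$, and $d^\alpha\leq\gamma$.

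Call $b,b'\in Q$ adjacent if $\|b-b'\|_\infty=1$. Orient each adjacent pair $e=(b,b')$ and give it its own generator $g_e\in\{g_3,g_4,\dots\}$. Define a graph $G$ on $X=Q\times\Gamma_q$ by joining $(b,h)$ to $(b,hg_1)$, to $(b,hg_2)$, and to $(b',hg_e)$ for each $e=(b,b')$. The degrees of $G$ are bounded independently of $q$. A cycle in $G$ spells a non-trivial reduced word which equals the identity modulo $q$, so the girth of $G$ tends to infinity with $q$.

Let $d_G$ be the graph distance. For $x=(b,h)$ and $y=(b',h')$, put
\[
\rho(x,y)=\max\big\{\rho_Q(b,b'),\ \min\{\gamma,\ell d_G(x,y)\}\big\}\leq\ell d_G(x,y).
\]
Let $\cN$ be the set $X$ with distance $\rho'=\max\{\rho,1\}$ between distinct points. Singletons form Nagata covers at scales $s<1$, and preimages of Nagata covers of $Q$ serve for $s\geq1$. So $\cN$ is a $(d,\gamma)$-space, and Lemma \ref{lem:layers} with $r=1$ provides measures $\mu_x$.

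\emph{Step 2: one measure for each point of the grid.} By \eqref{eq:lp}, $\|\mu_x-\mu_y\|_1\leq2L\ell$ along edges of $G$. By \eqref{eq:expander}, each fibre $\{b\}\times\Gamma_q$ contains a point $x_b$ for which the mean of $\|\mu_{x_b}-\mu_x\|_1$ over the fibre is at most $2PL\ell$. Averaging over the matching between two fibres gives
\begin{equation}\label{eq:adjacent}
\|\mu_{x_b}-\mu_{x_{b'}}\|_1\leq(4P+2)L\ell\qquad\text{for adjacent }b,b'.
\end{equation}
At least half of the fibre of $x_b$ satisfies $\|\mu_{x_b}-\mu_x\|_1\leq4PL\ell\leq1/2$. For large $q$, one such $x$ has $\ell d_G(x_b,x)\geq\gamma$. Integrating the $1$-Lipschitz function $\min\{\gamma,\ell d_G(x_b,\cdot)\}$ against
\[
\delta_x-\delta_{x_b}=(\delta_x-\mu_x)+(\mu_x-\mu_{x_b})+(\mu_{x_b}-\delta_{x_b})
\]
gives $\gamma\leq2L+\gamma/2$. Thus $L\geq\gamma/4$.

Write $\mu_{x_b}=\delta_{x_b}+\sum_kc_k(\delta_{u_k}-\delta_{v_k})$ with $u_k\neq v_k$ and $\sum_k|c_k|^p\rho'(u_k,v_k)^p\leq L^p$. In particular, $\sum_k|c_k|^p\leq L^p$. Fix $\tau>0$ with $2\tau^{1-p}L^p\leq\ell$, and obtain $\nu_b$ by deleting the terms with $|c_k|<\tau$. At most $(L/\tau)^p$ terms remain, $\|\nu_b\|_1\leq3L$, and $\|\nu_b-\mu_{x_b}\|_1\leq\ell$. By \eqref{eq:adjacent},
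\begin{equation}\label{eq:adjacent2}
\|\nu_b-\nu_{b'}\|_1\leq\theta/2\qquad\text{for adjacent }b,b'.
\end{equation}

\emph{Step 3: a partition of unity on a forest.} Let $S$ consist of the points $x_b$ and of the remaining points $u_k,v_k$, for all $b\in Q$. The number of vertices within graph distance $\gamma/\ell$ of $S$ is bounded independently of $q$. For large $q$, these vertices therefore induce a forest. Choose a root in each of its trees, and let $\eta(u)$ be $\ell/\gamma$ times the depth of $u$.

Consider indices $i=(j,W)$, where $j\in\mathbb Z$ and $W$ is a component of the subforest $\{\eta>j-2\}$. Put $\phi_i(u)=(1-|\eta(u)-j|)_+$ for $u\in W$, and $\phi_i(u)=0$ otherwise. Each $\phi(u)$ is a probability vector with at most two non-zero entries. If $z_i$ is the vertex of $W$ nearest to the root, then $\rho'(u,z_i)\leq3\gamma$ whenever $\phi_i(u)>0$. We claim that
\begin{equation}\label{eq:forest}
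\|\phi(u)-\phi(v)\|_p^p\leq4\big(\rho'(u,v)/\gamma\big)^p,\qquad u,v\in S.
\end{equation}
This is clear if $t=\rho'(u,v)/\gamma\geq1$. If $t<1$, a geodesic of $G$ from $u$ to $v$ lies in the forest, and $\eta$ varies along it by at most $t$. If $\phi_{(j,W)}$ is positive at either end, the whole geodesic thus lies in $W$. So each of the at most four relevant entries changes by at most $t$.

\emph{Step 4: counting.} Let $a(b)=\sum_u\nu_b(u)\phi(u)$. By \eqref{eq:forest} and $L\geq\gamma/4$,
\[
\|a(b)\|_p^p\leq2+4(L/\gamma)^p\leq B^p.
\]
The function $\chi=(1-\rho'(x_b,\cdot)/R)_+$ satisfies
\[
\sum_ia_i(b)\chi(z_i)\geq\int\chi\,d\nu_b-\frac{3\gamma}R\|\nu_b\|_1\geq1-\frac LR-\frac{9\gamma L}R\geq\frac12.
\]
By Lemma \ref{lem:heavy}(i), we can colour each $b$ by an index $i$ such that $|a_i(b)|\geq\theta$ and $\rho'(x_b,z_i)\leq R$. Each colour class has $\rho_Q$-diameter at most $2R<\ell n^\alpha$, so it does not meet two opposite faces of $Q$.

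Apply Lebesgue's theorem to $[0,n]^d$, covered by the unions of the closed unit cubes centred at the points of each class. It gives pairwise adjacent points $b_0,\dots,b_d$ of distinct colours. By \eqref{eq:adjacent2}, $|a_i(b_0)|\geq\theta/2$ for each of these $d+1$ colours $i$. Lemma \ref{lem:heavy}(ii) now gives $d+1\leq(4B)^{p/(1-p)}$, which is the assertion.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lowerp} together prove Theorem \ref{thm:A}.

\section{The Lower Estimate for Banach Targets}\label{sec:lower1}

For $p=1$, the measures $\mu_x$ can have arbitrarily many atoms, and we need a different argument. We build a tower $X_m\to\dots\to X_0$ whose fibres grow geometrically in diameter as the index decreases, and show that an extension is almost constant on the fibres of one level after another. Towers of graphs, with different fibres, appear in the work of Chen and Zhu \cite{CZ} on the $0$-extension problem, which builds on \cite{ST}.

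In this section and the Appendix, $\|\cdot\|$ denotes $\|\cdot\|_{\cF_1}$, and $T\geq1$, $q\geq8$ are integers.

\begin{defn}
A \emph{spider} is a finite probability space $(\Xi,\varpi)$ of the form
\[
\Xi=\{o\}\cup(\{1,\dots,T\}\times\mathcal C),\qquad\varpi(\eta,c)=q^{-\eta}\vartheta(c),
\]
where $\vartheta$ is a probability measure of full support on $\mathcal C$. We put $(\eta,c)^\downarrow=(\eta-1,c)$ for $\eta>1$, and $(1,c)^\downarrow=o^\downarrow=o$. A point $a\neq o$ is called a \emph{child} of $a^\downarrow$.
\end{defn}

The children of any $a\in\Xi$ have total mass at most $2\varpi(a)/q$. Hence we can define a Markov kernel $P$, reversible with respect to $\varpi$, by
\[
P(a,a^\downarrow)=1-\frac2q,\qquad P(a^\downarrow,a)=\Big(1-\frac2q\Big)\frac{\varpi(a)}{\varpi(a^\downarrow)}\qquad(a\neq o),
\]
with the remaining mass on the diagonal. Note that also $P(o,o)\geq1-2/q$. Let $\widetilde P=(I+P)/2$.

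A \emph{vertical pair} $(\xi,\zeta)$ in a finite product of spiders is sampled as follows. We draw $\xi$ from the product measure and toss one fair coin. According to the outcome, either all coordinates make independent $P$-steps or all make independent $\widetilde P$-steps, and $\zeta$ is the result.

The key fact is the following Poincar\'e inequality, in which the dimension of the target affects only the error term. It is proved in the Appendix.

\begin{lemma}\label{lem:poincare}
There is a universal $C_1\geq1$ with the following property. Let $\cN$ be a finite $(d,K)$-space whose non-zero distances lie in $[r,\Delta]$, where $0<r\leq\Delta$, and put $D=2+(d+1)(2+\log_2(\Delta/r))$. Let $(\mu_\xi)$ be signed measures of total mass one on $\cN$, indexed by a finite product of spiders, with $\|\mu_\xi\|_1\leq\Lambda$. If $\xi,\xi''$ are independent and $(\xi,\zeta)$ is a vertical pair, then
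\[
\E\|\mu_\xi-\mu_{\xi''}\|\leq C_1\Big(K\cdot\E\|\mu_\xi-\mu_\zeta\|+\Lambda\Delta\sqrt{\frac{\log D}q}\Big).
\]
\end{lemma}

Next we construct one level of the tower. A point of the new level records a random tree of possible moves in the old level. This allows the old moves to be lifted, while each ball meets only few fibres.

\begin{lemma}\label{lem:level}
Let $(X,\pi)$ be a finite probability space, and let $E$ be a symmetric probability measure on $X^2$ with marginals $\pi$. There are a finite probability space $(X',\pi')$, a measure-preserving map $\pr:X'\to X$, a pseudometric $\sigma$ on $X'$ with values in $\{0,\dots,T\}$, and symmetric probability measures $V,\Theta$ on $(X')^2$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each fibre of $\pr$, with its conditional measure, is a product of spiders, and $V$ is the law of a vertical pair in a $\pi$-random fibre;
\item $\Theta$ projects to $E$, and its marginals are at most $8\pi'$;
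\item $\sigma\leq1$ on the supports of $V$ and $\Theta$;
\item for all $x$ outside an exceptional set of measure at most $4/q^2$, and all integers $0\leq u<T$, the ball $\{y:\sigma(x,y)\leq u\}$ meets at most $q^{3u}$ fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=q^T$. Consider the Cayley tree of the free product of $n$ groups of order two, with generators $1,\dots,n$. Its vertices are reduced words, and its root is $\emptyset$. We decorate the tree at random. The vertices receive \emph{positions} $\beta(v)\in X$, forming the tree-indexed Markov chain in which the positions at the ends of each edge have law $E$. Independently, the edges receive independent \emph{heights} $\eta\in\{0,\dots,T\}$, with $\mathbb P(\eta=k)=q^{-k}$ for $k\geq1$. As $E$ is symmetric, the law of the decoration $\omega$ is invariant under left translations. An edge of height $\eta$ is given \emph{length} $T+1-\eta$.

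Define $x(\omega)=(\beta(\emptyset),\xi_1,\dots,\xi_n)$ as follows. If the edge $\{\emptyset,i\}$ has height $0$, then $\xi_i=o$. Otherwise $\xi_i=(\eta,c_i)$, where $\eta$ is that height and $c_i$ is the restriction of $\omega$ to the subtree of words which begin with $i$ and have at most $T$ letters. Let $\pi'$ be the law of $x(\omega)$, let $X'$ be its support, and let $\pr x(\omega)=\beta(\emptyset)$. Given $\beta(\emptyset)$, the $\xi_i$ are independent and each has the law of a spider. We define $V$ by (i).

For $b\in X$, let $d_x(b)$ be the minimum of $T$ and the least length of a path from the root to a vertex with position $b$. This depends only on $x=x(\omega)$. Put
\[
\sigma(x,y)=\max_{b\in X}|d_x(b)-d_y(b)|.
\]
In a vertical pair, the length of each edge at the root changes by at most one, and $c_i$ is retained unless that length is at least $T$ in both points. So $\sigma\leq1$ on the support of $V$.

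Let $\mathcal H_i$ be the event that $\{\emptyset,i\}$ has height $T$ and none of the $2n-2$ adjacent edges does. These events are disjoint, and their union has probability $(1-1/n)^{2n-2}\geq e^{-2}>1/8$. Condition on the union, let $i$ be the index which occurs, and let $\Theta$ be the law of $(x(\omega),x(i\omega))$, where $i\omega$ is the translate of $\omega$ by $i$. This translation is a measure-preserving involution which preserves $\mathcal H_i$, so $\Theta$ is symmetric. Property (ii) follows, since heights are independent of positions. The root moves along an edge of length one, so $\sigma\leq1$ on the support of $\Theta$.

For $1\leq t\leq T$, the expected number of edges of length $t$ at a vertex is $q^{t-1}$. An integer $v\geq1$ has $2^{v-1}$ compositions. Hence, for $1\leq u<T$, the expected number of vertices within distance $u$ of the root is at most $1+\sum_{v=1}^u(2q)^{v-1}\leq(2q)^u$. By Markov's inequality, outside an event of probability $\sum_{u\geq1}(2/q^2)^u\leq4/q^2$, this number is at most $q^{3u}$ for all $0\leq u<T$. Finally, $\sigma(x,y)\leq u$ implies $d_x(\pr y)\leq u$, because $d_y(\pr y)=0$. This proves (iv).
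\end{proof}

\begin{prop}\label{prop:tower}
There are universal constants $C_0,K_0$ such that, for all integers $T\geq K\geq K_0$, some finite metric space $\cN$ has the following properties. For every $\gamma\geq K$, it is a $(T^{60\lfloor TK/\gamma\rfloor}-1,\gamma)$-space, and
\[
\fae_1(\cN)\geq\frac{T^{1-\log C_0/\log K}}{8C_0^2K}.
\]
\end{prop}

\begin{proof}
Let $C_0=8+18C_1$, and let $K_0\geq C_0$ be sufficiently large. Put $q=T^{20}$, and let $m$ be the least integer with $K^{m-1}\geq T$. Set
\[
\ell_j=K^{m-j},\qquad\kappa_j=(C_0K)^j,\qquad\Delta=T\ell_1.
\]
Then $m\leq2+\log T/\log K$, $T^2\leq\Delta\leq T^3$, and $\kappa_m\leq K^{2m}\leq T^6$.

\emph{Step 1: the tower.} We construct finite probability spaces $(X_j,\pi_j)$, pseudometrics $\rho_j$ on $X_j$, and symmetric measures $E_j$ on $X_j^2$ with marginals $\kappa_j\pi_j$. Let $\pi_0$ be uniform on a set $X_0$ of $100q^{3T}$ points, and put $\rho_0=0$ and $E_0=\pi_0\otimes\pi_0$.

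For $1\leq j\leq m$, apply Lemma \ref{lem:level} to $E_{j-1}/\kappa_{j-1}$, obtaining $X_j,\pi_j,\sigma_j,V_j,\Theta_j$. The measure $\kappa_{j-1}(\Theta_j+18C_1KV_j)$ has marginals at most $\kappa_j\pi_j$. Let $E_j$ be this measure, with mass added on the diagonal so that the marginals equal $\kappa_j\pi_j$. Put
\[
\rho_j(x,y)=\max\{\rho_{j-1}(\pr x,\pr y),\ \ell_j\sigma_j(x,y)\}.
\]
By Lemma \ref{lem:level}(i)--(iii), $\int\rho_j\,dE_j\leq\int\rho_{j-1}\,dE_{j-1}+\kappa_j\ell_j$. Hence
\begin{equation}\label{eq:cost}
\int\rho_m\,dE_m\leq2C_0^mK^m.
\end{equation}

Let $Y$ consist of those $x\in X_m$ whose images in $X_1,\dots,X_m$ are all non-exceptional. Then $\pi_m(Y)\geq1-4m/q^2\geq0.99$. Let $\cN$ be the set $Y$ with distance $\max\{\rho_m,T\}$ between distinct points. Its diameter is at most $\Delta$.

\emph{Step 2: Nagata covers.} Let $\gamma\geq K$ and $s>0$. If $s<T$, use singletons, and if $\gamma s\geq\Delta$, use $\{\cN\}$. Otherwise, let $j$ be least with $T\ell_j\leq\gamma s$, so that $2\leq j\leq m$. Partition $\cN$ according to the image in $X_{j-1}$. The parts have diameter at most $T\ell_j\leq\gamma s$. The minimality of $j$ gives $s/\ell_j<TK/\gamma\leq T$. A set of diameter at most $s$ projects into a $\sigma_j$-ball of radius $\lfloor s/\ell_j\rfloor$ with a non-exceptional centre. By Lemma \ref{lem:level}(iv), it meets at most $q^{3\lfloor TK/\gamma\rfloor}$ parts. This proves the first assertion.

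\emph{Step 3: a Poincar\'e inequality for the tower.} By Step 2 with $\gamma=K$, Lemma \ref{lem:poincare} applies to $\cN$ with $r=T$ and $\log D\lesssim T\log T$. Take $\Lambda=T^3$ and $\tau=\Lambda\Delta\sqrt{(\log D)/q}$. Then
\begin{equation}\label{eq:error}
\kappa_m\tau\lesssim\Delta\sqrt{(\log T)/T},\qquad\text{so that}\qquad\kappa_m\tau\leq\Delta/8
\end{equation}
if $K_0$ is large enough. We claim that every family $(\mu_x)_{x\in X_j}$ of signed measures of total mass one on $\cN$ with $\|\mu_x\|_1\leq\Lambda$ satisfies
\begin{equation}\label{eq:tower}
\int\|\mu_x-\mu_y\|\,d(\pi_j\otimes\pi_j)\leq\int\|\mu_x-\mu_y\|\,dE_j+\kappa_j\tau.
\end{equation}
This is trivial for $j=0$. For $j\geq1$, let $\bar\mu_b$ be the mean of $\mu_x$ over the fibre of $b\in X_{j-1}$. By convexity and Lemma \ref{lem:poincare} in each fibre,
\[
O:=\int\|\mu_x-\bar\mu_{\pr x}\|\,d\pi_j\leq C_1K\int\|\mu_x-\mu_y\|\,dV_j+C_1\tau.
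\]
Lemma \ref{lem:level}(ii) gives
\[
\int\|\bar\mu_b-\bar\mu_{b'}\|\,dE_{j-1}\leq\kappa_{j-1}\Big(\int\|\mu_x-\mu_y\|\,d\Theta_j+16\,O\Big).
\]
Replacing $\mu$ by $\bar\mu$ changes the left side of \eqref{eq:tower} by at most $2O$. By the induction hypothesis for $\bar\mu$, that side is therefore at most
\[
\kappa_{j-1}\Big(\int\|\mu_x-\mu_y\|\,d\Theta_j+18\,O+\tau\Big).
\]
Inserting the estimate on $O$ proves \eqref{eq:tower}.

\emph{Step 4: conclusion.} Suppose that $\fae_1(\cN)<L\leq T/8$, and take the measures $(\mu_x)_{x\in X_m}$ from Lemma \ref{lem:layers} with $r=T$. By \eqref{eq:lp}, $\|\mu_x\|_1\leq1+2L\Delta/T\leq\Lambda$.

Let $x,y\in X_m$ be independent. By Lemma \ref{lem:level}(iv) for $X_1$ and the size of $X_0$, with probability at least $3/4$ we have $x,y\in Y$ and $\rho_m(x,y)=\Delta$. In that case $\|\mu_x-\mu_y\|\geq\Delta-2LT\geq3\Delta/4$. Now \eqref{eq:cost}, \eqref{eq:error} and \eqref{eq:tower} give
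\[
\tfrac9{16}\Delta\leq2LC_0^mK^m+\tfrac18\Delta.
\]
Thus $L\geq T/(8KC_0^m)$, and consequently $\fae_1(\cN)\geq T/(8KC_0^m)$. It remains to note that $C_0^m\leq C_0^2\,T^{\log C_0/\log K}$.
\end{proof}

The upper estimate in Theorem \ref{thm:B} is the case $p=1$ of Theorem \ref{thm:bima} or of Theorem \ref{thm:upper}. We can now prove the lower one.

\begin{thm}\label{thm:lower1}
For each $0<\epsilon<1$ there is $\gamma_\epsilon$ such that $\fn_1(d,\gamma)\gtrsim_\epsilon(\gamma\log(d+2))^{1-\epsilon}$ for all $d\in\mathbb N_0$ and $\gamma\geq\gamma_\epsilon$.
\end{thm}

\begin{proof}
Choose an integer $K\geq K_0$ with $\log C_0/\log K\leq\epsilon/2$, and let $\gamma_\epsilon=K$. Put $F=\gamma\log(d+2)$. As $\fn_1(d,\gamma)\geq1$, we may assume that $F$ is large in terms of $\epsilon$. Then $T=\lfloor F/(120K\log F)\rfloor$ satisfies $K\leq T\leq F$. The integer $T^{60\lfloor TK/\gamma\rfloor}$ is at most $\sqrt{d+2}$, and hence at most $d+1$. So the space in Proposition \ref{prop:tower} is a $(d,\gamma)$-space, and $\fn_1(d,\gamma)\gtrsim_\epsilon T^{1-\epsilon/2}\gtrsim_\epsilon F^{1-\epsilon}$.
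\end{proof}

\section{Open Problems}\label{sec:open}

The tower loses a constant factor at each level, which is the main source of the exponent $1-\epsilon$ in Theorem \ref{thm:B}.

\begin{question}
Is $\fn_1(d,\gamma)\gtrsim\gamma\log(d+2)$ for all $d\in\mathbb N_0$ and $\gamma\geq2$?
\end{question}

The spaces of Section \ref{sec:lower1} are very large, and we have no useful bound on their doubling constants. They therefore give no improvement of \cite{NR} in terms of cardinality or of the doubling constant. For doubling spaces, a gap remains when $p<1$ too. Theorem \ref{thm:converse}, applied to $\ell_\infty^k$, gives subsets with doubling constant at most $4^k$ and $\fae_p\gtrsim_pk^{1/p-1}$, whereas Corollary \ref{cor:doubling} has the exponent $1/p$.

\begin{question}
For $0<p<1$, what is the order of growth in $k$ of the supremum of $\fae_p(\cN)$ over spaces with doubling constant at most $2^k$?
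\end{question}

\section*{Appendix}

We prove Lemma \ref{lem:poincare}. We first approximate $\mu$ by a family with small total influence, which is therefore stable when a small proportion of the coordinates is resampled. We then join two independent points by two $P$-steps and two such resamplings.

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Let $\Omega$ be the product of spiders, and put $J=\E\|\mu_\xi-\mu_\zeta\|$ for a vertical pair. The mean change of $\mu$ under a $P$-step in all coordinates is at most $2J$, and the same holds for $\widetilde P$.

\emph{Step 1: approximation.} Let $\mathcal W$ consist of the singletons of $\cN$ and, for each $s=2^kr$ with $0\leq k\leq\lceil\log_2(\Delta/r)\rceil$, the closed $s$-neighbourhoods of the members of a Nagata cover at scale $2s$. Each point lies in at most $D-1$ members of $\mathcal W$. Each pair $z,z'$ lies in a member $W(z,z')$ of diameter at most $8K\rho(z,z')$. Choose $z_W\in W$ for each $W\in\mathcal W$.

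For $x,y\in\Omega$, take an optimal transport plan from $\mu_x^++\mu_y^-$ to $\mu_x^-+\mu_y^+$. Its cost is $\|\mu_x-\mu_y\|$. Split it into four plans, according to the summands in which the mass starts and ends. Let $\lambda^0$ be the part from $\mu_x^+$ to $\mu_x^-$, let $\lambda^+$ be the part from $\mu_x^+$ to $\mu_y^+$, and let $\lambda^-$ be the part from $\mu_y^-$ to $\mu_x^-$. Then
\[
\mu_x=\sum_{z,z'}\Big(\lambda^0(z,z')(\delta_z-\delta_{z'})+\lambda^+(z,z')\delta_z-\lambda^-(z,z')\delta_{z'}\Big).
\]
Define
\[
g_W^\pm(x,y)=\frac1\Lambda\sum_{W(z,z')=W}\lambda^\pm(z,z'),\qquad A_W(x)=\frac{|\mu_x|(W)}\Lambda.
\]
These quantities satisfy
\begin{equation}\label{eq:dominated}
0\leq g_W^\pm(x,y)\leq\min\{A_W(x),A_W(y)\},\quad\sum_Wg_W^\pm\leq1,\quad\sum_WA_W\leq D-1.
\end{equation}
Deleting the $\lambda^0$-terms and moving the other atoms to $z_{W(z,z')}$, we get
\[
\Big\|\mu_x-\Lambda\sum_W\big(g_W^+(x,y)-g_W^-(x,y)\big)\delta_{z_W}\Big\|\leq8K\|\mu_x-\mu_y\|.
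\]

From now on, given $\xi\in\Omega$, let $x$ and $y$ be independent and each be obtained from $\xi$ by $\widetilde P$-steps in all coordinates. Put
\[
\bar g_W^\pm(\xi)=\E\big[g_W^\pm(x,y)\mid\xi\big],\qquad\nu_\xi=\Lambda\sum_W\big(\bar g_W^+(\xi)-\bar g_W^-(\xi)\big)\delta_{z_W}.
\]
Each $\nu_\xi$ has total mass one, and
\begin{equation}\label{eq:approx}
\E\|\mu_\xi-\nu_\xi\|\leq\E\|\mu_\xi-\mu_x\|+8K\,\E\|\mu_x-\mu_y\|\leq34KJ.
\end{equation}

\emph{Step 2: total influence.} Fix a sign and omit it from the notation. Adjoin an index $*$ to $\mathcal W$, with $g_*=1-\sum_Wg_W$ and $A_*=1$. Then $g(x,y)$ and $\bar g(\xi)$ are probability vectors, the first estimate of \eqref{eq:dominated} persists, and $\sum_WA_W\leq D$. Let $u=\sqrt{\bar g}$, taken entrywise and regarded as a map into $\ell_2$. We claim that
\begin{equation}\label{eq:influence}
\sum_i\E\Var_i(u)\leq160\log D,
\end{equation}
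where $\Var_i$ is the variance in the $i$-th coordinate.

Let $w$ be a random index whose conditional law given $(\xi,x,y)$ is $g(x,y)$. Condition on the value of $\xi$, and write $\bar A_W=\E A_W(x)$ and $\Sigma=\sum_W\bar A_W\leq D$. Indices with $\bar A_W=0$ do not occur and are omitted. The independence of $x$ and $y$ gives $\E\,g_W(x,y)^2\leq\E[A_W(x)A_W(y)]=\bar A_W^2$. Comparing with the probability vector $\bar A/\Sigma$ and using Jensen's inequality, we bound the mutual information by
\[
I(w;x,y)\leq\E\log\frac{\Sigma\,g_w(x,y)}{\bar A_w}\leq\log\Big(\Sigma\sum_W\frac{\E\,g_W(x,y)^2}{\bar A_W}\Big)\leq2\log D.
\]
The pairs $(x_i,y_i)$ are independent. By the chain rule, the numbers $\iota_i(\xi)=I(w;x_i,y_i)$ therefore satisfy $\sum_i\iota_i(\xi)\leq2\log D$.

Fix $i$ and all coordinates of $\xi$ except $a=\xi_i$, and view $u$ and $\iota=\iota_i$ as functions of $a$. The conditional law of $w$ given $x_i=y_i=e$ does not depend on $a$; call it $\Gamma(e)$. The event $x_i=y_i=a^\downarrow$ has probability at least $1/8$ both when $\xi_i=a$ and when $\xi_i=a^\downarrow$. Mutual information is a mean of relative entropies, and the relative entropy of two probability vectors is at least the squared $\ell_2$-distance of their square roots. Hence
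\[
\big\|\sqrt{\Gamma(a^\downarrow)}-u(a)\big\|_2^2\leq8\iota(a),\qquad\big\|\sqrt{\Gamma(a^\downarrow)}-u(a^\downarrow)\big\|_2^2\leq8\iota(a^\downarrow).
\]
It follows that
\[
\|u(a)-u(o)\|_2^2\leq32\big(\iota(a)+\iota(a^\downarrow)\big)+2\|u(a^\downarrow)-u(o)\|_2^2.
\]
Multiply by $\varpi(a)$ and sum over $a\neq o$. The children of a point have at most $2/q\leq1/4$ times its mass, so $U=\E_a\|u(a)-u(o)\|_2^2$ satisfies $U\leq40\,\E_a\iota+U/2$. Thus $\Var_i(u)\leq U\leq80\,\E_a\iota$. Averaging over the other coordinates and summing over $i$ proves \eqref{eq:influence}.

\emph{Step 3: stability.} Put $\epsilon=4/q$. Call a random pair $(\zeta,\zeta')\in\Omega^2$ \emph{sparse} if the pairs $(\zeta_i,\zeta_i')$ are independent, $\zeta_i$ and $\zeta_i'$ both have the law of the $i$-th spider, and $\mathbb P(\zeta_i'\neq\zeta_i\mid\zeta_i)\leq\epsilon$. The kernel in each coordinate then has the form $(1-\epsilon)I+\epsilon R_i$, where $R_i$ is a Markov kernel preserving the measure. So we may sample $\zeta'$ by choosing a random set $S$, which contains each coordinate independently with probability $\epsilon$, and applying $R_i$ for $i\in S$.

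Given $S$, the points $\zeta$ and $\zeta'$ agree off $S$, and each has the product law. Compare both $u(\zeta)$ and $u(\zeta')$ with the mean of $u$ over the coordinates in $S$. The Efron--Stein inequality gives
\[
\E\big[\|u(\zeta)-u(\zeta')\|_2^2\mid S\big]\leq4\sum_{i\in S}\E\Var_i(u).
\]
By \eqref{eq:influence} and the Cauchy--Schwarz inequality,
\[
\E\|\bar g(\zeta)-\bar g(\zeta')\|_1\leq2\,\E\|u(\zeta)-u(\zeta')\|_2\lesssim\sqrt{(\log D)/q}.
\]
This holds for both signs, and $\|\nu_\zeta-\nu_{\zeta'}\|\leq\Delta\|\nu_\zeta-\nu_{\zeta'}\|_1$. Together with \eqref{eq:approx}, we obtain for every sparse pair
\begin{equation}\label{eq:sparse}
\E\|\mu_\zeta-\mu_{\zeta'}\|\lesssim KJ+\Lambda\Delta\sqrt{(\log D)/q}.
\end{equation}

\emph{Step 4: joining independent points.} Perform the following construction independently in each coordinate, whose index we suppress. Take two independent stationary $P$-steps $(\xi,\zeta)$ and $(\xi'',\zeta'')$. Let $\mathcal E$ be the event that $\zeta=\xi^\downarrow$ and $\zeta''=(\xi'')^\downarrow$. Put $(\xi',\zeta')=(\xi'',\zeta'')$ on $\mathcal E$, and $(\xi',\zeta')=(\xi,\zeta)$ otherwise. As $\mathcal E$ is symmetric in the two steps, $(\xi',\zeta')$ is again a stationary $P$-step.

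We have $\mathbb P(\xi'\neq\xi''\mid\xi'')\leq\mathbb P(\mathcal E^c\mid\xi'')\leq4/q$. If $\zeta'\neq\zeta$, then $\xi$ is a child of $\zeta$ or $\xi''\neq o$. Given $\zeta$, each of these events has probability at most $2/q$, the first by reversibility and the second by independence.

Returning to $\Omega$, the pairs $(\zeta,\zeta')$ and $(\xi'',\xi')$ are thus sparse, the pairs $(\xi,\zeta)$ and $(\xi',\zeta')$ are $P$-steps, and $\xi,\xi''$ are independent. The lemma follows from \eqref{eq:sparse} and the triangle inequality along $\xi,\zeta,\zeta',\xi',\xi''$.
\end{proof}

\end{document}
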